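\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Question}[Definition]{Question}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alb}{\operatorname{Alb}}

\begin{document}

\title{Contractions of the diagonal and entire curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study contractions of the diagonal of a smooth complex projective variety $X$ whose target need not be projective. We prove that if the small diagonal in some power of $X$ can be contracted, even just by algebraic functions defined near it, then $X$ is of general type and satisfies the strong Green--Griffiths--Lang conjecture. If the diagonal is cut out by holomorphic functions, we characterise the subvarieties of general type by a contraction property and prove Lang's hyperbolicity conjecture for $X$. These results extend the theorems of Bloch, Ochiai, Green and Kawamata on abelian varieties, and Kobayashi's theorem on ample cotangent bundles. We also determine the compact locally symmetric varieties with these properties.
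\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq1$. If $X$ is a curve, three conditions are equivalent: the diagonal $\Delta_X\subset X\times X$ can be contracted birationally, $X$ is of general type, and $X$ contains no entire curve. The conjectures of Green--Griffiths \cite{GG} and Lang \cite{Lang} predict how the last two are related in higher dimension. This paper is about their relation to the first.

Chen and Gounelas \cite{CG} proved that a birational morphism from $X\times X$ to a \emph{projective} variety can contract $\Delta_X$ to a point exactly when the difference map $X\times X\to\Alb(X)$ is generically finite onto its image. This forces $q(X)\geq2n$. They also raise the matter of how contractibility is related to positivity of $\Omega^1_X$, and point out that ampleness does not suffice for a projective contraction. By Grauert's criterion it does suffice for an analytic one, which leads to the following.

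\begin{Question}\label{q:main}
When can the diagonal be contracted if the target is not required to be projective, and what does a contraction tell us about $X$?
\end{Question}

It is useful to allow higher powers of $X$, and maps defined only near the diagonal. For $k\geq2$ let $\Delta_k=\Delta_k(X)\subset X^k$ be the small diagonal. A holomorphic function on a connected open subset of a smooth variety is a \emph{Nash function} if it is algebraic over the field of rational functions.

\begin{Definition}
We call $\Delta_k$ \emph{analytically contractible} if some bimeromorphic morphism from $X^k$ onto a normal compact complex space maps $\Delta_k$ to a point. We call it \emph{Nash contractible} if on some connected neighbourhood $U$ of $\Delta_k$ there is a map $U\to\CC^N$, given by Nash functions, of generic rank $kn$.
\end{Definition}

\begin{Remark}
The latter map is constant on $\Delta_k$ by compactness. Nash contractibility is the weaker of the two notions, and it gets weaker as $k$ grows (Lemma~\ref{lem:basic}). Neither notion requires $X$ to have any $1$-forms, or a non-trivial fundamental group.
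\end{Remark}

Our first theorem says that the weakest of these conditions already implies the Green--Griffiths--Lang conjecture in its strong form, in every dimension.

\begin{Theorem}\label{thm:GGL}
Suppose that $\Delta_k$ is Nash contractible for some $k\geq2$. Then $X$ is of general type, and there is a Zariski closed subset $Z\subsetneq X$ containing every entire curve in $X$ and every positive-dimensional subvariety which is not of general type. If $k=2$, then $\Omega^1_X$ is moreover big.
\end{Theorem}

The second theorem gives a converse for a class of varieties modelled on abelian varieties. We say that $\Delta_X$ is \emph{cut out by} $\Phi$ if $\Phi\colon U\to\CC^N$ is holomorphic on a neighbourhood $U$ of $\Delta_X$ and $\Phi^{-1}(0)=\Delta_X$. We impose nothing on the rank of $\Phi$. Near $\Delta_k$ we then have the map
\[
\Phi_k(x_1,\dots,x_k)=\bigl(\Phi(x_i,x_j)\bigr)_{1\leq i,j\leq k}.
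\]

\begin{Theorem}\label{thm:fibre}
Suppose that $\Delta_X$ is cut out by $\Phi$. For a subvariety $V\subset X$ of dimension $m>0$, the following are equivalent:
\begin{enumerate}
\item[(A)] $V$ is of general type.
\item[(B)] For some $k$, the restriction of $\Phi_k$ to $V_{\rm reg}^k$ has generic rank $km$ near the small diagonal.
\item[(C)] The same holds for $k=2m+1$.
\end{enumerate}
In this case no entire curve is Zariski dense in $V$. If $\Phi$ is given by Nash functions, the union of the entire curves in $V$ is not Zariski dense either.

Furthermore, $X$ is Kobayashi hyperbolic if and only if all its subvarieties are of general type.
\end{Theorem}

The last assertion is Lang's hyperbolicity conjecture for $X$. Our third result concerns locally symmetric varieties, where the rank turns out to be the deciding invariant.

\begin{Theorem}\label{thm:symmetric}
Let $X=\Gamma\backslash D$, where $D$ is a bounded symmetric domain and $\Gamma$ is a torsion-free cocompact lattice. The following are equivalent:
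\begin{enumerate}
\item[(A)] $\Delta_2$ is Nash contractible.
\item[(B)] $\Delta_k$ is Nash contractible for some $k$.
\item[(C)] $\Delta_X$ is cut out by holomorphic functions.
\item[(D)] A finite \'etale cover of $X$ is a product of ball quotients.
\end{enumerate}
If $\Gamma$ is irreducible, then $\Delta_X$ is analytically contractible if and only if $D$ is a ball.
\end{Theorem}

To place these statements, let $X$ be an abelian variety and let $\Phi(x,y)$ be $x-y$, read in algebraic local coordinates at the origin. The equivalence in Theorem~\ref{thm:fibre} then becomes the generic finiteness of the difference map $V^k\to X^{k-1}$, familiar from the work of Faltings \cite{Faltings} and Abramovich \cite{Abramovich}. Combined with Ueno's structure theorem, the statements about entire curves give the theorems of Bloch \cite{Bloch}, Ochiai \cite{Ochiai}, Kawamata \cite{Kawamata} and Green \cite{Green}. Powers of $V$ were used for this purpose by McQuillan \cite{McQuillan}, following Faltings. At the other extreme, if $\Omega^1_X$ is ample then $\Phi$ can be chosen injective off the diagonal, and we recover Kobayashi's theorem \cite{Kobayashi} that $X$ is hyperbolic. Our point is that a map with the diagonal as a fibre can replace both the group law and the ampleness.

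Other known extensions of Bloch's theorem keep a group in the picture. Yamanoi \cite{Yamanoi} treats varieties of maximal Albanese dimension, and Cadorel--Deng--Yamanoi \cite{CDY} treat varieties with suitable linear representations of the fundamental group. Our theorems do not contain theirs, and theirs do not apply to simply connected varieties. For recent work on surfaces see \cite{Surfaces}. A proof of Vojta's conjecture, which bears on the algebraic part of Theorem~\ref{thm:GGL}, has been announced in \cite{OpenAI}. We use neither. For complete subvarieties avoiding the diagonals, see \cite{CGO}.

Here is the idea behind Theorem~\ref{thm:GGL} when $k=2$. Let $H\subset X$ be an ample divisor. A contraction provides a nonzero Nash function $\varphi(x,y)$ near the diagonal which vanishes on $H\times X$. The Taylor coefficients in $t$ of $\varphi(f(z),f(z+t))$ are jet differentials vanishing on $H$, so they are all zero when $f$ is an entire curve. The usual difficulty is to get from differential equations for $f$ to an algebraic equation. Here they sum to the identity $\varphi(f(z),f(w))=0$, which is algebraic. It places $f$ in a member of a fixed linear system, and we can then induct on the dimension.

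We answer the first half of Question~\ref{q:main} only in part: we have no criterion for contractibility valid for all $X$. Section~\ref{sec:examples} shows that for Nash contractibility no such criterion can be read off from the Hodge and Chern numbers. The following seems to be the next case to decide.

\begin{Question}
Suppose that $X$ is of general type and $\OO_{\PP(\Omega^1_X)}(1)$ is semi-ample. Is $\Delta_k$ Nash contractible for large $k$?
\end{Question}

\textbf{Notation:} Varieties are irreducible and defined over $\CC$, and neighbourhoods are taken in the classical topology. An entire curve is a non-constant holomorphic map from $\CC$. A singular variety is of general type if its resolutions are. We call $\Omega^1_X$ big if $\OO_{\PP(\Omega^1_X)}(1)$ is. The projections from $X^k$ are denoted by $p_i$, and the unit disc by $\DD$. For a line bundle $L$ we identify $H^0(X,L)^{\otimes k}$ with $H^0(X^k,\bigotimes_ip_i^*L)$.

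\section{Examples}\label{sec:examples}

We begin with some formal properties. The graph of a Nash function lifts to an open subset of the normalisation of its Zariski closure, and along this subset the normalisation is \'etale over the base. By base change, the pullback of a Nash function under a morphism of smooth varieties is again a Nash function.

\begin{Lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $\Delta_k$ is analytically contractible, then it is Nash contractible.
\item If $\Delta_k$ is Nash contractible, then so is $\Delta_{k+1}$.
\item Nash contractibility of $\Delta_k$ is preserved by products, by finite \'etale covers and by finite \'etale quotients. So is the property that the diagonal is cut out by holomorphic functions, or by Nash functions.
\item If $\Omega^1_X$ is ample, then $\Delta_X$ is analytically contractible and is cut out by Nash functions.
\end{enumerate}
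\end{Lemma}

\begin{proof}
(1) Let $\pi\colon X^k\to Y$ be a contraction. As $Y$ is Moishezon, it is an algebraic space and $\pi$ is algebraic \cite[Theorem 7.3]{Artin}. Take an affine \'etale neighbourhood $Y'\subset\CC^N$ of the point $\pi(\Delta_k)$, and compose $\pi$ with a local analytic section of $Y'\to Y$.

(2) Combine the pullbacks of the given map under the projections forgetting the first and the last factor.

(3) Products and covers are clear. For quotients we may therefore assume that $X'\to X$ is Galois, with group $G$. A small neighbourhood of $\Delta_k(X)$ is the quotient by $G$ of a neighbourhood of $\Delta_k(X')$. Replace each component $\varphi$ of the given map by the elementary symmetric functions of the $g^*\varphi$, $g\in G$. This does not lower the generic rank, and it preserves the property of cutting out the diagonal.

(4) The conormal bundle of $\Delta_X$ is ample. By \cite{Grauert} there is a contraction of $\Delta_X$ to a point which is an isomorphism elsewhere. The functions constructed in (1), normalised to vanish on $\Delta_X$, cut it out.
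\end{proof}

\subsection{Curves}
By Lemma~\ref{lem:basic} and Theorem~\ref{thm:GGL}, a curve of genus $g$ has $\Delta_k$ Nash contractible if and only if $g\geq2$. The diagonal of an elliptic curve is still cut out by Nash functions, but $\Phi_k$ has rank $k-1$.

\subsection{Surfaces}
In dimension two the various notions begin to separate.

\begin{Example}
A fake projective plane has ample cotangent bundle and $q=0$. Its diagonal is analytically contractible, but by \cite{CG} it has no projective contraction.
\end{Example}

\begin{Example}
Let $X$ be a smooth ample divisor in an abelian threefold. The tautological line bundle on the threefold $\PP(\Omega^1_X)$ is pulled back from $\PP^2$, so it is not big. Hence $\Delta_2$ is not Nash contractible. On the other hand $\Delta_5$ is, by Theorem~\ref{thm:fibre}.
\end{Example}

\begin{Example}
A Beauville surface is an \'etale quotient of a product of two curves of genus at least two, so its diagonal is Nash contractible. A fake quadric uniformised by an irreducible lattice of the bidisc has the same Hodge and Chern numbers, and is also hyperbolic. By Theorem~\ref{thm:symmetric}, none of its diagonals $\Delta_k$ is Nash contractible.
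\end{Example}

\begin{Example}
On a product of two curves of genus at least two, every point lies on a curve along which all jet differentials with values in an anti-ample line bundle vanish (see \cite{Lang,DR}). So the set $Z$ of Theorem~\ref{thm:GGL} cannot be obtained simply as a base locus of jet differentials on $X$. This is why its proof needs an induction over families of subvarieties.
\end{Example}

\subsection{Higher dimension}
The inequality $q\geq2n$ of \cite{CG} has a counterpart for subvarieties of projective space.

\begin{Example}
Let $X\subset\PP^N$ be smooth of dimension $n\geq2$. If $N<2n$, then $X$ has no nonzero symmetric differentials of positive degree \cite{Schneider}, so $\Delta_2$ is not Nash contractible. If $N\geq2n$ and $X$ is a general complete intersection of large multidegree, then $\Omega^1_X$ is ample \cite{BD,Xie}. The diagonal is then analytically contractible, although $X$ is simply connected.
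\end{Example}

\begin{Example}
The property that the diagonal is cut out by Nash functions passes to smooth subvarieties. By Lemma~\ref{lem:basic}, Theorem~\ref{thm:fibre} thus applies to everything obtained from abelian varieties and varieties with ample cotangent bundle by repeatedly taking products, smooth subvarieties, finite \'etale covers and finite \'etale quotients.
\end{Example}

\section{Proofs of the theorems}

We rely on three known results.

\begin{Theorem}[\cite{GG,SY,Demailly}]\label{thm:vanishing}
Let $M$ be a smooth projective variety and $A$ an ample line bundle on $M$. Every global Green--Griffiths jet differential with values in $A^{-1}$ vanishes identically on the jets of every entire curve in $M$.
\end{Theorem}

\begin{Theorem}[\cite{CP}]\label{thm:CP}
Let $M$ be a smooth projective variety. If $(\Omega^1_M)^{\otimes r}$ contains a big invertible subsheaf for some $r\geq1$, then $M$ is of general type.
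\end{Theorem}

\begin{Theorem}[\cite{KO,Noguchi}]\label{thm:finite}
Let $V$ be a projective variety which is either of general type or Kobayashi hyperbolic. For any variety $T$, there are only finitely many dominant rational maps $T\dashrightarrow V$.
\end{Theorem}

The first two are used through the following lemma.

\begin{Lemma}\label{lem:taylor}
Let $M$ be a smooth projective variety of positive dimension, and let $A$ be a big line bundle on $M$. Let $\psi$ be a nonzero holomorphic section of $p_1^*A^{-1}$ on a connected neighbourhood of $\Delta_k(M)$.
\begin{enumerate}
\item $M$ is of general type. If $k=2$, then $\Omega^1_M$ is big.
\item If $A$ is ample and $f\colon\CC\to M$ is an entire curve, then the function $\psi(f(z_1),\dots,f(z_k))$ vanishes near the small diagonal of $\CC^k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The conormal bundle of $\Delta_k$ is $(\Omega^1_M)^{\oplus(k-1)}$. So the leading term of $\psi$ along $\Delta_k$ is a nonzero section of
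\[
\Sym^r\bigl((\Omega^1_M)^{\oplus(k-1)}\bigr)\otimes A^{-1}.
\]
Here $r\geq1$, as $A^{-1}$ has no sections. The symmetric power embeds in a direct sum of copies of $(\Omega^1_M)^{\otimes r}$, and Theorem~\ref{thm:CP} applies. If $k=2$, let $\xi$ be the tautological class on $\PP(\Omega^1_M)$. Then $r\xi-A$ is effective and $\xi+cA$ is big for $c\gg0$, so $\xi$ is big.

(2) For a multi-index $\alpha\in\mathbb N^{k-1}$ and a germ $\gamma\colon(\CC,0)\to M$, put
\[
P_\alpha(\gamma)=\partial_t^\alpha\,\psi\bigl(\gamma(0),\gamma(t_2),\dots,\gamma(t_k)\bigr)\Big|_{t=0}\ \in A^{-1}_{\gamma(0)}.
\]
This is well defined, because the expression being differentiated takes values in the fixed line $A^{-1}_{\gamma(0)}$. In local coordinates it is a polynomial in the derivatives of $\gamma$, of weighted degree $|\alpha|$, whose coefficients are holomorphic in $\gamma(0)$. Thus $P_\alpha$ is a global jet differential with values in $A^{-1}$. By Theorem~\ref{thm:vanishing}, for every $z$ all Taylor coefficients of $\psi(f(z),f(z+t_2),\dots,f(z+t_k))$ at $t=0$ are zero.
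\end{proof}

Call a subset of a projective variety \emph{bad} if it is the image of an entire curve, or a positive-dimensional subvariety which is not of general type.

\begin{Proposition}\label{prop:linear}
In the situation of Lemma~\ref{lem:taylor}, assume that $A$ is ample. Let $L$ be a line bundle on $M$, and suppose that a nonzero $s\in H^0(M,L)^{\otimes k}$ vanishes wherever $\psi$ does. Then every bad subset of $M$ lies in a member of $|L|$.
\end{Proposition}

\begin{proof}
Let $g\colon S\to M$ be an entire curve, or a resolution of a bad subvariety. The pullback of $\psi$ to $S^k$ vanishes near the small diagonal. In the first case this is Lemma~\ref{lem:taylor}(2). In the second it follows from Lemma~\ref{lem:taylor}(1), applied to $S$ and the big line bundle $g^*A$.

Hence $s$ pulls back to zero on the connected manifold $S^k$. If the map $H^0(M,L)\to H^0(S,g^*L)$ were injective, its $k$-th tensor power would inject into the space of sections on $S^k$. So this map has a kernel.
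\end{proof}

\begin{Lemma}\label{lem:nash}
Let $U$ be a connected neighbourhood of $\Delta_k(X)$.
\begin{enumerate}
\item Every nonzero Nash function $\varphi$ on $U$ divides, on $U$, a nonzero element of $H^0(X,L)^{\otimes k}$ for some ample $L$.
\item Suppose that $U$ carries a Nash map of generic rank $kn$, and let $H\subset X$ be a reduced divisor. Then some nonzero Nash function on $U$ vanishes on $U\cap p_1^{-1}(H)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Clearing denominators in the minimal polynomial of $\varphi$ gives a relation $\sum_ja_j\varphi^j=0$ with $a_j\in H^0(X,L)^{\otimes k}$ and $a_0\neq0$. Thus $\varphi$ divides $a_0$.

(2) Discarding some components, we may write the map as $\Theta\colon U\to\CC^{kn}$. The Zariski closure $G\subset X^k\times\CC^{kn}$ of its graph is irreducible of dimension $kn$, and it dominates $X^k$. The part of $G$ over $p_1^{-1}(H)$ therefore has dimension less than $kn$, so a nonzero polynomial $P$ vanishes on its image in $\CC^{kn}$. As $\Theta(U)$ has non-empty interior, $P\circ\Theta$ is nonzero.
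\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GGL}]
Fix a reduced very ample divisor $H$, and use it to measure degrees. Take a function $\varphi$ as in Lemma~\ref{lem:nash}(2) and divide it by the equation of $p_1^{-1}(H)$. This gives a nonzero section $\psi$ of $p_1^*\OO(-H)$ near $\Delta_k$. Lemma~\ref{lem:taylor}(1) now yields the assertions about general type and bigness. By Lemma~\ref{lem:nash}(1) we also have a factorisation
\begin{equation}\label{eq:factor}
s=\psi\chi\quad\text{near }\Delta_k,\qquad 0\neq s\in H^0(X,L)^{\otimes k},
\end{equation}
where $\chi$ is a holomorphic section of the appropriate line bundle.

We prove the following by induction on $d$. The case $d=0$ is empty, and the case $d=n$ is the theorem.

\smallskip
\noindent$(*_d)$ \emph{For every $\delta$, the union of the bad subsets which lie in subvarieties of $X$ of dimension at most $d$ and degree at most $\delta$ is not Zariski dense.}
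\smallskip

The subvarieties of dimension $d$ and degree at most $\delta$ form a bounded family. Apply resolution of singularities and Kodaira's lemma to generic fibres, and use Noetherian induction on the parameter space. We obtain finitely many smooth projective morphisms $\mathcal V\to B$ of smooth varieties with connected fibres $V_b$, together with morphisms $e\colon\mathcal V\to X$, such that:
\begin{itemize}
\item each $V_b\to e(V_b)$ is a resolution which is an isomorphism over the smooth locus;
\item each subvariety of dimension $d$ and degree at most $\delta$ is one of the $e(V_b)$;
\item there are an integer $r>0$ and an effective divisor $\mathcal E\subset\mathcal V$ containing no fibre, such that $A_b=re^*H|_{V_b}-E_b$ is ample for all $b$, where $E_b=\mathcal E|_{V_b}$.
\end{itemize}
We treat one family at a time. If $e$ is not dominant there is nothing to prove. The singular loci of the $e(V_b)$ have dimension less than $d$ and bounded degree. By $(*_{d-1})$, we need only consider bad subsets of $e(V_b)$ which meet its smooth locus, and these lift to bad subsets of $V_b$.

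Pull \eqref{eq:factor} back to $\mathcal V^k$. Since $e$ is dominant, $s$ remains nonzero, and hence so do $\psi$ and $\chi$. They may however vanish on $V_b^k$, so we pass to leading coefficients. Let $t_1,\dots,t_l$ be local coordinates on $B^k$ centred at $(b,\dots,b)$. Given a nonzero section of a line bundle defined near a connected subset of $V_b^k$, divide it by the highest possible power of $t_1$ and restrict it to $t_1=0$. Then do the same with $t_2,\dots,t_l$. By the identity theorem, the exponents can be computed at any one point of the subset. The operation is multiplicative, so it gives
\[
s_b=\psi_b\chi_b\quad\text{near }\Delta_k(V_b),\qquad 0\neq s_b\in H^0(V_b,e^*L)^{\otimes k}.
\]

Let $\sigma$ be the section defining $E_b$. Then $\psi_b^r\cdot p_1^*\sigma$ is a nonzero section of $p_1^*\OO(-A_b)$ near $\Delta_k(V_b)$, and it divides the global section $s_b^r\prod_ip_i^*\sigma$. By Proposition~\ref{prop:linear}, each bad subset of $V_b$ lies in a member of $|re^*L+E_b|$.

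A bad subset is contained in a single irreducible component of this divisor. For the subsets under consideration, that component maps birationally to a subvariety of $X$ of dimension $d-1$. Its degree is at most
\[
(e^*H)^{d-1}\cdot(re^*L+\mathcal E)\cdot V_b,
\]
which does not depend on $b$. So $(*_{d-1})$ implies $(*_d)$.
\end{proof}

We turn to Theorem~\ref{thm:fibre}. Since $\Phi^{-1}(0)=\Delta_X$ is compact, we can shrink $U$ so that $\Phi$ is a proper map to a ball $\BB\subset\CC^N$ about the origin. The sets $\{|\Phi|<\epsilon\}$ then form a basis of neighbourhoods of $\Delta_X$. We can also assume that each slice $U\cap(\{x\}\times X)$ and $U\cap(X\times\{x\})$ lies in a coordinate chart. The slices then contain no compact curves, so $\Phi$ is finite on each of them. Set
\[
U_k=\{(x_1,\dots,x_k):(x_i,x_j)\in U\text{ for all }i,j\}.
\]
The map $\Phi_k\colon U_k\to\BB^{k^2}$ is proper. In particular, the fibres of $\Phi$ and of $\Phi_k$ are projective.

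The next proposition plays the role of the statement that a subvariety of an abelian variety with degenerate difference maps has a positive-dimensional stabiliser.

\begin{Proposition}\label{prop:motion}
If condition {\rm(C)} of Theorem~\ref{thm:fibre} fails for $V$, then some variety $T$ admits infinitely many dominant morphisms to $V$.
\end{Proposition}

\begin{proof}
Choose a non-empty connected open subset $B\subset V_{\rm reg}$ with $B\times B\subset U$. Let $d_k$ be $km$ minus the generic rank of $\Phi_k|_{B^k}$. This does not depend on $B$, as $V_{\rm reg}$ is connected. Every fibre of $\Phi_k|_{B^k}$ has dimension at least $d_k$ at each of its points.

Because $\Phi$ is finite on slices, forgetting the last coordinate maps a fibre of $\Phi_{k+1}$ to a fibre of $\Phi_k$ with finite fibres. Hence
\[
m=d_1\geq d_2\geq\dots\geq d_{2m+1}\geq1,
\]
and there is a $k$ with $d_k=d_{k+1}=d_{k+2}=d>0$.

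Choose $p\in B^k$ at which $\Phi_k|_{B^k}$ has maximal rank. The fibre $F$ of $\Phi_k|_{V^k\cap U_k}$ through $p$ is projective, and it is smooth of dimension $d$ at $p$. Take an irreducible curve in $F$ through $p$. Let $C$ be its normalisation and $c_0\in C$ a point over $p$. The first projection $x\colon C\to V$ is non-constant, again by finiteness on slices. Put $o=x(c_0)$, and consider
\[
\Psi\colon\{(c,y)\in C\times V:(x(c),y)\in U\}\longrightarrow\BB,\qquad\Psi(c,y)=\Phi(x(c),y).
\]
This map is proper, and its fibres are finite over $C$. Write $\Psi_0=\Psi(c_0,\cdot)$, and let $B^0\subset B$ be the locus where $\Psi_0$ is an immersion. Its complement is a proper analytic subset of $B$.

\smallskip
\textit{Step 1: the points of $B^0$ move with $c$.}
Let $y,y'\in B^0$. The germ at $(p,y,y')$ of the fibre of $\Phi_{k+2}|_{B^{k+2}}$ has dimension at least $d$. It is finite over the smooth $d$-dimensional germ $(F,p)$, so it surjects onto that germ. Thus for $c$ near $c_0$ there are points $y(c)$ near $y$ and $y'(c)$ near $y'$ with
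\[
\Psi(c,y(c))=\Psi_0(y),\qquad\Psi(c,y'(c))=\Psi_0(y')
\]
and
\begin{equation}\label{eq:rigid}
\Phi(y(c),y'(c))=\Phi(y,y').
\end{equation}
Apply the implicit function theorem to $m$ suitable components of $\Psi$. It shows that $y(c)$ is uniquely determined by $y$ and is holomorphic in $c$. Near $(c_0,y)$, the fibre of $\Psi$ is the graph of this germ.

\smallskip
\textit{Step 2: the germs continue without ramification.}
Let $B^1$ be the set of $y\in B^0$ for which $\Psi_0^{-1}(\Psi_0(y))\subset B^0$. For small $\epsilon$, the neighbourhood $\{|\Psi_0|<\epsilon\}$ of $o$ in $V$ lies in $B$, and $\Psi_0$ is finite on it. Inside this neighbourhood the complement of $B^1$ is therefore analytic of dimension less than $m$. So $B^1$ has non-empty interior.

For $y\in B^1$, let $C_y$ be the normalisation of the irreducible component of $\Psi^{-1}(\Psi_0(y))$ containing the graph of $y(c)$. It is a projective curve, finite over $C$. By Step 1, its sheets near $c_0$ are the germs $y_1(c),\dots,y_l(c)$ attached to distinct points $y_1,\dots,y_l$ of $B^0$.

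For $i\neq j$, equation \eqref{eq:rigid} shows that the germ $(y_i(c),y_j(c))$ lies in a fibre of $\Phi$ over a nonzero point. That fibre is a closed algebraic subset of $X\times X$ disjoint from $\Delta_X$, and every analytic continuation of the germ stays in it. So no two sheets can come together along any path in $C$. It follows that $C_y\to C$ is \'etale.

\smallskip
\textit{Step 3: conclusion.}
The map $g_y\colon C_y\to V$ is non-constant, since otherwise a slice of $U$ would contain the curve $x(C)\times\{y\}$. It sends a point over $c_0$ to $y$.

There are countably many pointed finite \'etale covers $(C',c')$ of $(C,c_0)$, and each scheme $\operatorname{Hom}(C',V)$ has countably many irreducible components. The set $B^1$ is not contained in a countable union of proper subvarieties of $V$. Hence, for some $(C',c')$, there is a component $T$ which contains one of the $g_y$ and for which the evaluation $\operatorname{ev}_{c'}\colon T\to V$ is dominant. Then $\operatorname{ev}_c$ is dominant for all $c$ near $c'$. Infinitely many of these maps are distinct, because $g_y$ is non-constant.
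\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
Proposition~\ref{prop:motion} and Theorem~\ref{thm:finite} give (A) $\Rightarrow$ (C), and (C) $\Rightarrow$ (B) is trivial.

Assume (B), and let $M\to V$ be a resolution. Let $W\subset M^k$ be the connected component of the preimage of $U_k$ which contains $\Delta_k(M)$. The induced map $\Theta\colon W\to\BB^{k^2}$ is proper, of generic rank $km$. In its Stein factorisation $W\to S\to\BB^{k^2}$, the space $S$ is Stein.

Suppose that $w\in W$ is isolated in its fibre, and let $H\subset M$ be a reduced ample divisor missing $p_1(w)$. The image of $W\cap p_1^{-1}(H)$ in $S$ is a closed analytic subset, and it does not contain the image of $w$. So some holomorphic function on $W$ vanishes on $W\cap p_1^{-1}(H)$ but not at $w$. Equivalently, there is a section
\begin{equation}\label{eq:psi}
\psi\in H^0(W,p_1^*\OO(-H))\quad\text{with}\quad\psi(w)\neq0.
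\end{equation}
Such points $w$ exist, so Lemma~\ref{lem:taylor}(1) gives (A).

We claim that the points of $W$ which are not isolated in their fibres lie in a countable union of proper subvarieties of $M^k$. Each such point is on an irreducible projective curve contained in $W$. The irreducible curves in $M^k$ form countably many irreducible families. In each family, the members contained in $W$ form an open subset, and they are all contracted by $\Theta$. If this subset were non-empty for a family dominating $M^k$, its members would fill an open subset of $W$. That would contradict the generic rank of $\Theta$, and the claim follows.

Now suppose that $V$ contains a Zariski dense entire curve, and lift it to $f\colon\CC\to M$. Choose a disc $D_0\subset\CC$ with $f(D_0)^k\subset W$. The set $f(D_0)^k$ is Zariski dense in $M^k$. By the claim and Baire's theorem, it contains a point $w$ which is isolated in its fibre. By Lemma~\ref{lem:taylor}(2), the section \eqref{eq:psi} vanishes on all of $f(D_0)^k$. This contradicts $\psi(w)\neq0$.

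If $\Phi$ is given by Nash functions, then so is $\Theta$. In that case $\Delta_k(M)$ is Nash contractible, and Theorem~\ref{thm:GGL} shows that the entire curves of $M$, hence those of $V$, lie in a proper Zariski closed subset.

Finally, suppose that all subvarieties of $X$ are of general type. Applying the above to the Zariski closure of an entire curve shows that $X$ has none, so $X$ is hyperbolic by Brody's theorem. Conversely, if $X$ is hyperbolic then so is each subvariety $V$. By Proposition~\ref{prop:motion} and Theorem~\ref{thm:finite}, $V$ satisfies (C), and therefore (A).
\end{proof}

For the last theorem we use two facts about $G=\operatorname{Aut}^0(D)$. The first is the polydisc theorem (see \cite{Mok}). If $D$ has rank at least two, it gives a holomorphic embedding $\iota\colon\DD\times\DD\to D$ which is equivariant for a homomorphism $H_1\times H_2\to G$ with finite kernel, where $H_i=\operatorname{SU}(1,1)$. The second is Moore's theorem \cite{Moore}: if $\Gamma\subset G$ is an irreducible lattice, then every subgroup of $G$ with non-compact closure acts ergodically on $\Gamma\backslash G$.

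The use of ergodicity together with polydiscs goes back to Mok \cite{Mok}. The next proposition should be compared with the theorem of Diverio--Rousseau \cite{DR} that the Green--Griffiths locus is everything in higher rank. For holomorphic functions near the diagonal in rank one, see \cite{Adachi,LS}.

\begin{Proposition}\label{prop:rank}
Let $X=\Gamma\backslash D$, where $\Gamma\subset G$ is an irreducible torsion-free cocompact lattice and $D$ has rank at least two. Let $\varphi$ be a holomorphic function on a connected neighbourhood of $\Delta_k$ which vanishes on $\Delta_k$. Then
\[
F(g,w):=\varphi\bigl(\Gamma g\iota(0,w_1),\dots,\Gamma g\iota(0,w_k)\bigr)=0
\]
for all $g\in G$ and all $w\in\DD^k$ near the origin. If $\varphi$ is a Nash function, then $\varphi=0$.
\end{Proposition}

\begin{proof}
As $G$ acts by isometries, $F(\cdot,w)$ is a smooth function on the compact manifold $\Gamma\backslash G$ for small $w$. For $h\in H_1$, the value $F(gh,w)$ is a holomorphic function of $h\cdot0\in\DD$. Choose $Y_1,Y_2\in\operatorname{Lie}H_1$ with
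\[
\exp(tY_1)\cdot0=\tanh t,\qquad\exp(tY_2)\cdot0=i\tanh t.
\]
Holomorphy gives $(Y_1^2+Y_2^2)F=0$. Multiplying by $\overline F$ and integrating by parts over $\Gamma\backslash G$, we get $Y_1F=Y_2F=0$. These two elements generate $\operatorname{Lie}H_1$, so $F(\cdot,w)$ is $H_1$-invariant. By Moore's theorem it is constant.

Thus $F(g,w)=F(w)$ is a holomorphic function of $w$ alone. Taking for $g$ a rotation in $H_2$ gives $F(e^{i\theta}w)=F(w)$ for all $\theta$. Hence $F(w)=F(0)=0$.

By Moore's theorem again, some orbit $\Gamma gH_2$ is dense. So the map $j\colon\DD\to X$, $j(z)=\Gamma g\iota(0,z)$, has dense image. If $\varphi$ were a nonzero Nash function, Lemma~\ref{lem:nash}(1) would give a nonzero global section on $X^k$ whose pullback by $j^k$ vanishes near the origin. That pullback would then vanish on all of $\DD^k$, contradicting the density of $j(\DD)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
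Compact ball quotients have ample cotangent bundle. So Lemma~\ref{lem:basic} shows that (D) implies (A) and (C). Clearly (A) implies (B).

Suppose that (D) fails. By Lemma~\ref{lem:basic}(3) we may pass to a finite \'etale cover which is a product of quotients by irreducible lattices. One factor has rank at least two, so we can write $X=X_1\times X_2$ with $X_1$ as in Proposition~\ref{prop:rank}.

By that proposition, a holomorphic function vanishing on $\Delta_X$ also vanishes at the pairs
\[
\bigl((\Gamma\iota(0,0),x),(\Gamma\iota(0,z),x)\bigr)
\]
for $x\in X_2$ and small $z\neq0$. So (C) fails. Moreover, for $x\in X_2^k$ close to the small diagonal, every Nash function near $\Delta_k(X)$ is constant on $X_1^k\times\{x\}$ near $\Delta_k(X_1)\times\{x\}$. Hence no Nash map has generic rank $kn$, and (B) fails.

Finally, let $\Gamma$ be irreducible. Then (D) holds exactly when $D$ is a ball, and the last assertion follows from Lemma~\ref{lem:basic}(1) and (4).
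\end{proof}

\begin{thebibliography}{CDY22}

\bibitem[Abr94]{Abramovich} D. Abramovich, \emph{Subvarieties of semiabelian varieties}, Compositio Math. \textbf{90} (1994).

\bibitem[Ada21]{Adachi} M. Adachi, \emph{On weighted Bergman spaces of a domain with Levi-flat boundary}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem[Art70]{Artin} M. Artin, \emph{Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. \textbf{91} (1970).

\bibitem[BD18]{BD} D. Brotbek and L. Darondeau, \emph{Complete intersection varieties with ample cotangent bundles}, Invent. Math. \textbf{212} (2018).

\bibitem[Blo26]{Bloch} A. Bloch, \emph{Sur les syst\`emes de fonctions uniformes satisfaisant \`a l'\'equation d'une vari\'et\'e alg\'ebrique dont l'irr\'egularit\'e d\'epasse la dimension}, J. Math. Pures Appl. \textbf{5} (1926).

\bibitem[CDY22]{CDY} B. Cadorel, Y. Deng and K. Yamanoi, \emph{Hyperbolicity and fundamental groups of complex quasi-projective varieties}, arXiv:2212.12225.

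\bibitem[CG26]{CG} X. Chen and F. Gounelas, \emph{When is the diagonal contractible?}, Math. Z. \textbf{313} (2026), Paper No. 91.

\bibitem[CGO26]{CGO} X. Chen, F. Gounelas and J. C. Ottem, \emph{Complete subvarieties in configuration spaces}, arXiv:2612.46231.

\bibitem[CP19]{CP} F. Campana and M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019).

\bibitem[Dem97]{Demailly} J.-P. Demailly, \emph{Vari\'et\'es hyperboliques et \'equations diff\'erentielles alg\'ebriques}, Gaz. Math. \textbf{73} (1997).

\bibitem[DR15]{DR} S. Diverio and E. Rousseau, \emph{The exceptional set and the Green--Griffiths locus do not always coincide}, Enseign. Math. \textbf{61} (2015).

\bibitem[Ent26]{Surfaces} \emph{Entire curves on surfaces of general type}, preprint, arXiv:2612.24584.

\bibitem[Fal91]{Faltings} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. \textbf{133} (1991).

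\bibitem[GG80]{GG} M. Green and P. Griffiths, \emph{Two applications of algebraic geometry to entire holomorphic mappings}, The Chern Symposium 1979, Springer, 1980.

\bibitem[Gra62]{Grauert} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962).

\bibitem[Gre78]{Green} M. Green, \emph{Holomorphic maps to complex tori}, Amer. J. Math. \textbf{100} (1978).

\bibitem[Kaw80]{Kawamata} Y. Kawamata, \emph{On Bloch's conjecture}, Invent. Math. \textbf{57} (1980).

\bibitem[KO75]{KO} S. Kobayashi and T. Ochiai, \emph{Meromorphic mappings onto compact complex spaces of general type}, Invent. Math. \textbf{31} (1975).

\bibitem[Kob75]{Kobayashi} S. Kobayashi, \emph{Negative vector bundles and complex Finsler structures}, Nagoya Math. J. \textbf{57} (1975).

\bibitem[Lan86]{Lang} S. Lang, \emph{Hyperbolic and Diophantine analysis}, Bull. Amer. Math. Soc. \textbf{14} (1986).

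\bibitem[LS20]{LS} S. Lee and A. Seo, \emph{Symmetric differentials and jets extension of $L^2$ holomorphic functions}, arXiv:2008.06942.

\bibitem[McQ96]{McQuillan} M. McQuillan, \emph{A new proof of the Bloch conjecture}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem[Mok89]{Mok} N. Mok, \emph{Metric rigidity theorems on Hermitian locally symmetric manifolds}, World Scientific, 1989.

\bibitem[Moo66]{Moore} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966).

\bibitem[Nog92]{Noguchi} J. Noguchi, \emph{Meromorphic mappings into compact hyperbolic complex spaces and geometric Diophantine problems}, Internat. J. Math. \textbf{3} (1992).

\bibitem[Och77]{Ochiai} T. Ochiai, \emph{On holomorphic curves in algebraic varieties with ample irregularity}, Invent. Math. \textbf{43} (1977).

\bibitem[Ope26]{OpenAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026.

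\bibitem[Sch92]{Schneider} M. Schneider, \emph{Symmetric differential forms as embedding obstructions and vanishing theorems}, J. Algebraic Geom. \textbf{1} (1992).

\bibitem[SY97]{SY} Y.-T. Siu and S.-K. Yeung, \emph{Defects for ample divisors of abelian varieties, Schwarz lemma, and hyperbolic hypersurfaces of low degrees}, Amer. J. Math. \textbf{119} (1997).

\bibitem[Xie18]{Xie} S.-Y. Xie, \emph{On the ampleness of the cotangent bundles of complete intersections}, Invent. Math. \textbf{212} (2018).

\bibitem[Yam15]{Yamanoi} K. Yamanoi, \emph{Holomorphic curves in algebraic varieties of maximal Albanese dimension}, Internat. J. Math. \textbf{26} (2015).

\end{thebibliography}

\end{document}
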